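# A SHORT PROOF THAT REGULATORY SANDBOXES ARE ROBUST

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh and Sanguanmoo showed that an *adaptive sandbox*, which leaves a risky technology untaxed up to an evolving limit, gives a regulator the best possible guarantee against a firm whose learning and preferences are unknown. I prove their theorem at full strength in a few lines. State by state, the firm's payoff is a multiple of the regulator's plus a term that never falls as the technology advances. The proof is (i) *elementary*: it applies one ex ante revealed-preference inequality to this decomposition; and (ii) *portable*: it also gives their later theorem on speed limits. Separately, I shorten the proof of their dominance theorem and show that its statement needs a qualification.

## 1. INTRODUCTION

When the Sun hands Phaethon his chariot, he tells the boy to spare the goad and use the reins, since the horses hurry of their own accord (Ovid, *Metamorphoses* 2.127–128). A regulatory sandbox treats an eager firm in the same way. It pays nothing for progress, and it fixes a point beyond which the firm may not go.

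The main theorem of Koh and Sanguanmoo (2024, Theorem 1), henceforth KS, says that such a policy is max-min optimal. The regulator puts the limit where she would stop if she ran the technology on her own information. The substance of the theorem is that a better informed and less risk-averse firm cannot hurt her by stopping sooner.

The firm's learning process is arbitrary, so this seems to require comparative statics for general stopping problems. Existing proofs develop them. This paper shows that a deterministic inequality between payoffs is enough.

**Outline of results.**

<u>Robustness.</u> Let $v$ be the regulator's payoff and $u=g\circ v$ the firm's, with $g$ increasing and convex. Let $c$ be the right derivative of $g$ at zero. Then $u-cv$ is nondecreasing in the technology level, whether the technology is good or bad (Lemma 1). A firm that stops short of the limit forgoes some of $u-cv$. If it does so willingly, it must expect at least as much back in $cv$. This proves the theorem (Theorem 1). The complete argument is in Section 3.1.

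<u>Dominance.</u> KS also characterize the dually-robust mechanisms and rank them away from the worst case. For mechanisms under which the firm's value is finite, I obtain both necessary conditions in their characterization from a single test (Proposition 1) and deduce the ranking (Theorem 2). The ranking can fail if the limit reaches the top of the technology space (Example 1). Theorem 1 uses none of this. I do not revisit their results on time-consistency or worst-case learning.

**Related literature.** KS prove robustness in three layers. They first compare two stopping levels conditional on the firm's information, using a random change of measure, Jensen's inequality and a weighted Karamata inequality (their Lemma 2). They then rank the two parties' optimal stopping levels in the strong set order (their Lemma 1). Finally they apply this ranking from the level at which the firm stops, and integrate. I keep their simple upper bound on the regulator's guarantee and dispense with all three layers.

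The closest earlier argument is in Koh and Sanguanmoo (2026). Their lemma on the "comparison of preference magnitudes" is inequality (2) below in conditional expectation, with the same constant $c$, and that inequality should be credited to them. Their four-step proof averages payoffs under belief-tilted measures, applies Jensen's inequality, and then compares the averages state by state. The lemma feeds into an analysis of continuation values. My contribution is to apply convexity to realized payoffs, before any averaging, and to use the firm's optimality only ex ante. The tilted measures, Jensen's inequality and the continuation values are then unnecessary.

Lemma 1 belongs to an old family of ideas. Single-crossing comparisons of risks go back to Karlin and Novikoff (1963) and Hammond (1974), and Pease and Whitmeyer (2023) give a belief-free version. Ross (1981) writes one utility as a multiple of another plus a well-behaved remainder. Quah and Strulovici (2012) determine when single crossing survives averaging, and Curello, Sinander and Whitmeyer (2025) connect their condition to risk attitudes. Risk aversion in particular stopping models is studied by Bäuerle and Rieder (2017) and Keller, Novák and Willems (2019).

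## 2. MODEL

The model and terminology are those of KS.

**2.1 Technology and uncertainty.** The technology is beneficial ($\theta=1$) or harmful ($\theta=0$). Its level rises irreversibly through a compact set $\mathcal L\subset\mathbb R_+$, either finite or an interval, with least element $0$ and greatest element $L$.

**2.2 Learning.** The *principal* (the regulator, she) observes a right-continuous filtration $\mathcal G=(\mathcal G_l)_{l\in\mathcal L}$. The *agent* (the firm, he) observes a right-continuous filtration $\mathcal F$ with $\mathcal F_l\supseteq\mathcal G_l$ for all $l$. Let $\mathbb F$ be the set of all such $\mathcal F$, and let $\mu_l=\mathbb E[\theta\mid\mathcal F_l]$ be the agent's belief. Filtrations are complete, and stopping times are called *stopping levels*.

**2.3 Preferences.** The principal's payoff $v(\theta,l)$ is continuous in $l$, with $v(\theta,0)=0$. It is strictly increasing in $l$ if $\theta=1$ and strictly decreasing if $\theta=0$. The agent's payoff is $u=g\circ v$, where $g:\mathbb R\to\mathbb R$ is increasing and convex. "Increasing" may be read weakly or strictly throughout.

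Write $V(p,l)$ and $U(p,l)$ for expected payoffs at belief $p$, and $\mathbb U$ for the set of agent preferences. At an $\mathcal F$-stopping level $\ell$ we have $\mu_\ell=\mathbb E[\theta\mid\mathcal F_\ell]$. Iterated expectations therefore remove beliefs from ex ante payoffs:

$$
\mathcal V(\ell):=\mathbb E[V(\mu_\ell,\ell)]=\mathbb E[v(\theta,\ell)],\qquad
\mathcal U(\ell):=\mathbb E[U(\mu_\ell,\ell)]=\mathbb E[u(\theta,\ell)]. \tag{1}
$$

**2.4 Adaptive mechanisms.** A mechanism charges $\phi_l\in[-\infty,+\infty]$ for stopping at $l$. The set $\Phi$ of mechanisms consists of the $\mathcal G$-adapted processes with lower semicontinuous paths that are of class (D) where finite. Taxes do not enter the principal's payoff.

**2.5 Agent's problem.** The agent chooses an $\mathcal F$-stopping level to solve

$$
\sup_\ell\ \mathcal U(\ell)-\mathbb E[\phi_\ell]. \tag{O}
$$

As in KS, the outcome $\ell^*(\phi,\mathcal F,U)$ is the largest solution.

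**2.6 Desiderata.** A mechanism is *learning-robust* for a given $U$ if it solves (L), and *dually-robust* if it solves (D):

$$
\sup_{\phi\in\Phi}\ \inf_{\mathcal F\in\mathbb F}\ \mathcal V\big(\ell^*(\phi,\mathcal F,U)\big), \tag{L}
$$

$$
\sup_{\phi\in\Phi}\ \inf_{\mathcal F\in\mathbb F,\ U\in\mathbb U}\ \mathcal V\big(\ell^*(\phi,\mathcal F,U)\big). \tag{D}
$$

One mechanism *dominates* another if it gives the principal at least as much for every $(\mathcal F,U)$ and strictly more for some.

## 3. ROBUST AND DOMINANT REGULATION

**Definition 1 (Adaptive sandbox).** Let $\bar\ell$ maximize $\mathcal V$ over $\mathcal G$-stopping levels. The adaptive sandbox $\phi^*$ charges $\phi^*_l=0$ for $l\le\bar\ell$ and $\phi^*_l=+\infty$ for $l>\bar\ell$.

### 3.1 Robustness

**Theorem 1 (Robustness; KS, Theorem 1).** *The sandbox $\phi^*$ solves (L) for every $U\in\mathbb U$, and it solves (D). Each problem has value $\mathcal V(\bar\ell)$.*

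The proof uses one fact about payoffs.

**Lemma 1.** *Let $c\ge0$ be the right derivative of $g$ at $0$. For each $\theta$ and all $l\le l'$,*

$$
c\,\big[v(\theta,l')-v(\theta,l)\big]\ \le\ u(\theta,l')-u(\theta,l). \tag{2}
$$

*Proof.* The convex function $g(x)-cx$ is minimized at $0$, so it weakly rises as $x$ moves away from $0$ in either direction. In each state, $v(\theta,l)$ moves monotonically away from $0$ as $l$ rises. Hence $u(\theta,l)-cv(\theta,l)$ is nondecreasing in $l$. ∎

*Proof of Theorem 1.*

<u>Step 1: No mechanism guarantees more than $\mathcal V(\bar\ell)$.</u> Whatever $\phi$ and $U$ are, nature can choose $\mathcal F=\mathcal G$. The outcome is then a $\mathcal G$-stopping level, which is worth at most $\mathcal V(\bar\ell)$.

<u>Step 2: The sandbox guarantees $\mathcal V(\bar\ell)$.</u> Fix $(\mathcal F,U)$ and let $\ell^*=\ell^*(\phi^*,\mathcal F,U)$. The agent can stop at $\bar\ell$ untaxed, while going further incurs an infinite tax. So $\ell^*\le\bar\ell$ a.s. and $\mathcal U(\ell^*)\ge\mathcal U(\bar\ell)$. Put $l=\ell^*$ and $l'=\bar\ell$ in (2) and take expectations:

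$$
c\,\big[\mathcal V(\bar\ell)-\mathcal V(\ell^*)\big]\ \le\ \mathcal U(\bar\ell)-\mathcal U(\ell^*)\ \le\ 0. \tag{3}
$$

If $c>0$, then $\mathcal V(\ell^*)\ge\mathcal V(\bar\ell)$. If $c=0$, then (3) shows that $\bar\ell$ also solves (O), so the largest solution $\ell^*$ equals $\bar\ell$. ∎

**What the proof uses.** It needs no differentiability of $v$, no uniqueness of $\bar\ell$, and no condition on the principal's signals. If $g$ is strictly increasing, then $c\ge g(0)-g(-1)>0$, and Step 2 applies to every solution of (O).

KS also let the agent stay out, in which case both parties get zero. With payoffs from no technology normalized to zero, so that $g(0)=0$, this changes nothing. Staying out is worth $\mathcal V(0)\le\mathcal V(\bar\ell)$ to the principal, so Step 1 stands. Under $\phi^*$ the agent is willing to enter, since he can stop at level $0$ for free.

**Aligned sensitivity.** Step 2 remains valid when $\bar\ell$ is replaced in (3) by any $\mathcal F$-stopping level $s$ between $\ell^*$ and $\bar\ell$. Thus

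$$
\ell^*\le s\le\bar\ell\ \text{ a.s.}\quad\Longrightarrow\quad\mathcal V(s)\le\mathcal V(\ell^*). \tag{4}
$$

The comparative static on which KS build their proof also follows quickly. The pair $\{s\wedge t,\,s\vee t\}$ equals $\{s,t\}$ on every path, so

$$
\mathcal V(s\vee t)+\mathcal V(s\wedge t)=\mathcal V(s)+\mathcal V(t),\quad\text{and likewise for }\mathcal U. \tag{5}
$$

**Corollary 1 (KS, Lemma 1).** *Let $g$ be strictly increasing. Among the $\mathcal F$-stopping levels lying between two given ones, let $s$ maximize $\mathcal U$ and $t$ maximize $\mathcal V$. Then $s\vee t$ maximizes $\mathcal U$ and $s\wedge t$ maximizes $\mathcal V$.*

*Proof.* By (2) and (5),

$$
0\ge\mathcal U(s\vee t)-\mathcal U(s)\ge c\,[\mathcal V(s\vee t)-\mathcal V(s)]=c\,[\mathcal V(t)-\mathcal V(s\wedge t)]\ge0 .
$$

So equality holds throughout, and $c>0$. ∎

### 3.2 Dominance

This subsection uses the remaining standing assumptions of KS:

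- The maximizer $\bar\ell$ is unique.
- The principal never becomes certain: $m_l:=\mathbb E[\theta\mid\mathcal G_l]\in(0,1)$ a.s.
- The probability space is rich, which I take to mean that it carries a uniform variable on $[0,1]$ independent of $\theta$ and $\mathcal G_L$ jointly.
- If the principal learns at all, then $\mathbb P(m_{t'}\le\delta\mid\mathcal G_t)>0$ a.s. for all $t<t'$ and $\delta>0$.

I restrict attention to *proper* mechanisms. These are progressively measurable, have $\min_l\phi_l$ integrable, and have $\phi_s$ integrable for some $\mathcal G$-stopping level $s$. Properness makes the value of (O) finite for every $\mathcal F$. It excludes the infinite subsidies that KS allow.

**Proposition 1 (after KS, Proposition 1).** *A proper mechanism $\phi$ is dually-robust if and only if, almost surely,*

- *(Limit) $\phi_l=+\infty$ for all $l>\bar\ell$; and*
- *(Option) $\phi_l\ge\phi_{\bar\ell}$ for all $l$.*

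A mechanism is *regular* if almost every path is single-peaked or single-dipped. It is *equivalent* to $\phi^*$ if it equals $\phi^*$ plus a fee determined at level $0$.

**Theorem 2 (Dominance; after KS, Theorem 2).** *No proper mechanism dominates $\phi^*$. Suppose further that (a) $\bar\ell<L$ a.s., or (b) $\mathcal L=[0,L]$ and the principal learns. Then $\phi^*$ dominates every proper, regular, dually-robust mechanism that is not equivalent to it.*

The proofs are in the appendix. The idea behind Proposition 1 is to let the agent, with small probability, foresee the whole tax path while holding a belief of nature's choosing. Robustness requires that his choice be no worse for the principal than $\bar\ell$. A pessimist with a large stake in success then forces the limit. An optimist who cares almost only about taxes forces the option.

KS state their theorem without (a) or (b). Some such condition is needed.

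**Example 1.** Let $\mathcal L=\{0,1,2\}$, $v(1,l)=l$ and $v(0,l)=-l$. The prior is $5/8$ and the principal learns nothing, so $\bar\ell=2$. The mechanism $(\phi_0,\phi_1,\phi_2)=(0,2,0)$ is single-peaked, and it is dually-robust by Proposition 1.

Let $g(x)=\max\{x,2x\}$. At level $0$ the agent's belief moves to $1$ or $1/4$ with equal probability, and at level $1$ he learns $\theta$. At belief $1$ he goes to level $2$ under either mechanism. At belief $1/4$:

- Under $\phi^*$, experimenting earns him $\frac14\cdot4-\frac34\cdot1>0$. He experiments, and the principal gets $\frac14\cdot2-\frac34\cdot1=-\frac14$.
- Under $\phi$, leaving level $0$ earns him at most $\frac14\cdot4-\frac34\cdot2<0$. He stops, and the principal gets $0$.

Her ex ante payoff is $7/8$ under $\phi^*$ and $1$ under $\phi$. So $\phi^*$ does not dominate $\phi$. ◇

## 4. EXTENSIONS

1. **Speed limits.** In Koh and Sanguanmoo (2026) the agent chooses a path $\ell_1\le\dots\le\ell_T$. Each $\ell_t$ is a stopping level of his date-$t$ filtration, which refines the principal's. Her payoff is $\mathcal V=\mathbb E\sum_t\beta^{t-1}v(\theta,\ell_t)$, and $\mathcal U$ is defined likewise. Given her optimal path $(\bar\ell_t)_t$, the *speed limit* charges nothing while $\ell_t\le\bar\ell_t$ and $+\infty$ otherwise. Their Theorem 1 says that this mechanism is learning- and dually-robust.

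   The proof in Section 3.1 gives this too. Step 1 is unchanged. In Step 2, the path $(\bar\ell_t)_t$ is available untaxed and $\ell^*_t\le\bar\ell_t$ for every $t$. Applying (2) at each date and summing with weights $\beta^{t-1}$ yields (3).

2. **General states and preferences.** Theorem 1 holds for bounded payoffs on any state space, ordered or not, provided each $v(\theta,\cdot)$ is monotone and starts at zero. The set $\mathbb U$ may also be enlarged to include any bounded $u$ that satisfies (2) for some $c\ge0$, such as a payoff with an added private benefit from scale. In both cases the proof is unchanged whenever the maximizers in the statement exist.

3. **The value of private learning.** For $c>0$, (3) says that $\mathcal V(\ell^*)-\mathcal V(\bar\ell)\ge[\mathcal U(\ell^*)-\mathcal U(\bar\ell)]/c$. Whatever the firm gains from its freedom to stop early, the regulator gains at least $1/c$ times as much.

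## 5. CONCLUSION

The robustness of the sandbox rests on a property of realized payoffs. After rescaling, the firm values each further step at least as much as the regulator does, in every state. Its only bias is toward going too far, and the limit contains that bias. Since the property does not involve information, the guarantee holds for every learning process.

## APPENDIX: PROOFS OF RESULTS IN SECTION 3.2

**Organization.** A.1 collects preliminaries, A.2 proves the test, and A.3 and A.4 prove Proposition 1 and Theorem 2. Rare signals and agents who foresee the principal's information both appear in KS. Lemma 3 combines these devices and replaces their separate proofs of the limit and the option. Lemma 2 replaces their envelope argument. A.4 is a condensed form of their reasoning.

### A.1 Preliminaries

I use the measurable projection theorem: if $\mathcal A$ is a complete $\sigma$-field on $\Omega$, the projection onto $\Omega$ of a set in $\mathcal B(\mathbb R^d)\otimes\mathcal A$ lies in $\mathcal A$ (Dellacherie and Meyer, 1978, Chapter III). It makes the pathwise extrema and events below measurable.

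Fix a countable dense set $Q\subseteq\mathcal L$ containing $L$. For a $\mathcal G$-stopping level $s$, let $r(s):=\mathcal V(\bar\ell)-\mathcal V(s)\ge0$. By uniqueness, $r(s)=0$ only if $s=\bar\ell$ a.s.

**Lemma 2.** *If $\mathcal G$-stopping levels $s_n$ satisfy $\sum_nr(s_n)<\infty$, then $s_n\to\bar\ell$ a.s.*

*Proof.* By (5), both $r(s\vee t)$ and $r(s\wedge t)$ are at most $r(s)+r(t)$. By induction and bounded convergence, $r(\sup_{n\ge k}s_n)$ and $r(\inf_{n\ge k}s_n)$ are at most $\sum_{n\ge k}r(s_n)$. Letting $k\to\infty$ gives $r(\limsup s_n)=r(\liminf s_n)=0$. All of these are stopping levels because $\mathcal G$ is right-continuous. So both limits equal $\bar\ell$. ∎

### A.2 A test for dual robustness

**Lemma 3.** *Let $\phi$ be proper and dually-robust, and fix $p\in[0,1]$ and $U\in\mathbb U$. On each path, let $\sigma$ be the largest maximizer of $l\mapsto U(p,l)-\phi_l$. Then $V(p,\sigma)\ge V(p,\bar\ell)$ a.s.*

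*Proof.* The level $\sigma$ exists by semicontinuity and is $\mathcal G_L$-measurable. Let $A=\{V(p,\sigma)<V(p,\bar\ell)\}$ and $m=m_L$, and put

$$
h=1_A\big[\theta\,p(1-m)+(1-\theta)(1-p)m\big]\in[0,1],\qquad w=1_A\,m(1-m).
$$

For every $\mathcal G_L$-measurable level $s$,

$$
\mathbb E[h\mid\mathcal G_L]=w,\qquad
\mathbb E[h\,u(\theta,s)\mid\mathcal G_L]=w\,U(p,s),\qquad
\mathbb E[h\,v(\theta,s)\mid\mathcal G_L]=w\,V(p,s). \tag{6}
$$

Let $\xi$ be the independent uniform variable and let $E_n=\{\xi<2^{-n}h\}$. At level $0$, tell the agent whether $E_n$ has occurred and, if it has, reveal $\mathcal G_L$. His filtration is

$$
\mathcal F^n_l=\big\{(B\cap E_n)\cup(C\setminus E_n):B\in\mathcal G_L,\ C\in\mathcal G_l\big\},
$$

which belongs to $\mathbb F$. His problem splits over $E_n$ and its complement. On $E_n$ he may choose any $\mathcal G_L$-measurable level, so by (6) his largest solution $\tau_n$ equals $\sigma$ there.

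Off $E_n$, the level $\tau_n$ agrees with a $\mathcal G$-stopping level $s_n$. To construct it, choose for each $q\in Q$ a set $C_q\in\mathcal G_q$ that agrees with $\{\tau_n\le q\}$ off $E_n$, with $C_L=\Omega$. Then set $s_n(\omega)=\inf\{q:\omega\in C_q\}$.

By Theorem 1, dual robustness requires $\mathcal V(\tau_n)\ge\mathcal V(\bar\ell)$. By (6), this gives

$$
0\le r(s_n)\le\mathcal V(\tau_n)-\mathcal V(s_n)=2^{-n}\,\mathbb E\big[w\,(V(p,\sigma)-V(p,s_n))\big].
$$

The expectation on the right is bounded in $n$, so $s_n\to\bar\ell$ by Lemma 2. It is also nonnegative, so in the limit $\mathbb E[w\,(V(p,\sigma)-V(p,\bar\ell))]\ge0$. The integrand is strictly negative on $A$ and zero elsewhere. Hence $\mathbb P(A)=0$. ∎

### A.3 Proof of Proposition 1

<u>Sufficiency.</u> Let $\tau$ be the agent's choice. The limit gives $\tau\le\bar\ell$. The option gives $\mathcal U(\tau)-\mathcal U(\bar\ell)\ge\mathbb E[\phi_\tau-\phi_{\bar\ell}]\ge0$. So (3) holds with $\tau$ in place of $\ell^*$. If $c>0$, then $\mathcal V(\tau)\ge\mathcal V(\bar\ell)$. If $c=0$, then $\bar\ell$ solves (O) and $\tau=\bar\ell$.

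<u>Necessity of the limit.</u> Let $R=\sup\{l:\phi_l<\infty\}$. Fix $p>0$, and let $\sigma_k$ be the maximizer in Lemma 3 for $g(x)=\max\{x,kx\}$, $k=1,2,\dots$. Then $\sigma_k\le R$. For every $l$ with $\phi_l<\infty$, optimality gives

$$
kp\,\big[v(1,l)-v(1,\sigma_k)\big]\le\phi_l-\min\phi+|v(0,L)|.
$$

The right side is finite and does not depend on $k$, so $\liminf_k\sigma_k\ge l$. Hence $\sigma_k\to R$, and Lemma 3 gives $V(p,R)\ge V(p,\bar\ell)$ a.s. Letting $p\downarrow0$ along a sequence yields $v(0,R)\ge v(0,\bar\ell)$, that is, $R\le\bar\ell$.

<u>Necessity of the option.</u> Apply Lemma 3 with $p=1$ and $g(x)=x/k$. It gives $\sigma\ge\bar\ell$, so $\sigma=\bar\ell$ by the limit. Thus, almost surely, $v(1,\bar\ell)/k-\phi_{\bar\ell}\ge v(1,l)/k-\phi_l$ for all $l$ and $k$. Let $k\to\infty$. ∎

### A.4 Proof of Theorem 2

Let $\phi$ be proper, dually-robust and not equivalent to $\phi^*$.

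<u>Step 1: $\phi^*$ does strictly better than $\phi$ for some $(\mathcal F,U)$.</u> There are $t\in Q$ and $\eta>0$ for which

$$
B=\big\{t<\bar\ell,\ \ \phi_t-\phi_{\bar\ell}>\eta\,|v(0,L)|\big\}
$$

has positive probability. Otherwise the option and lower semicontinuity would make $\phi$ constant up to $\bar\ell$, and hence equivalent to $\phi^*$.

Take $u=\eta v$. Let the agent observe only $\mathcal G$ before level $t$, and reveal $\theta$ and $\mathcal G_L$ at $t$. Under $\phi^*$ he maximizes $\mathcal V$ over $\mathcal F$-stopping levels bounded by $\bar\ell$. His choice $\tau$ under $\phi$ is such a level, so it suffices to show that $\tau$ is not a maximizer.

Suppose it is. Let $(s,s')=(\tau,\bar\ell)$ on $\{\tau<t\}$ and $(s,s')=(\bar\ell,\tau)$ elsewhere. Then $s$ is a $\mathcal G$-stopping level, $s'\le\bar\ell$ is an $\mathcal F$-stopping level, and $r(s)=\mathcal V(s')-\mathcal V(\tau)\le0$. So $s=\bar\ell$, which gives $\tau\ge t$ on $B$.

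The event $B\cap\{\theta=0\}$ lies in $\mathcal F_t$ and has positive probability because $m_L<1$. On it the agent strictly prefers $\bar\ell$ to $t$, so $\tau>t$. Stopping at $t$ on this event would strictly raise $\mathcal V$, a contradiction.

This proves the first claim. A proper mechanism that dominates $\phi^*$ would be dually-robust by Theorem 1. It could not be equivalent to $\phi^*$, since equivalent mechanisms induce the same outcomes, and Step 1 rules out the rest.

<u>Step 2: If $\phi$ is regular, it is nonincreasing up to $\bar\ell$.</u> Suppose a path has $\phi_a<\phi_b$ with $a<b\le\bar\ell$. The option gives $\phi_b>\phi_{\bar\ell}$, so $b<\bar\ell$. If also $\bar\ell<L$, then $\phi_a<\phi_b>\phi_{\bar\ell}<\phi_L$, which violates regularity. This settles case (a).

In case (b), fix $t<t'<L$. Let $N_t\in\mathcal G_t$ be the event that $t<\bar\ell$ and that $\phi_a<\phi_b$ for some $a<b\le t$. By the previous paragraph, $\bar\ell=L$ a.s. on $N_t$. Choose $\delta>0$ such that $V(p,t')>V(p,L)$ for all $p\le\delta$. If $N_t$ had positive probability, so would $N_t\cap\{m_{t'}\le\delta\}$, and stopping at $t'$ on that event would improve on $\bar\ell$. So $N_t$ is null. Every path that rises somewhere on $[0,\bar\ell]$ lies in $N_t$ for some rational $t<L$, which settles case (b).

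<u>Step 3: $\phi^*$ then does weakly better for every $(\mathcal F,U)$.</u> Let $\ell^*$ and $\tau$ be the agent's choices under $\phi^*$ and $\phi$. Both are at most $\bar\ell$. By (5),

$$
\mathcal U(\ell^*\vee\tau)-\mathcal U(\tau)=\mathcal U(\ell^*)-\mathcal U(\ell^*\wedge\tau)\ge0,
$$

and by Step 2, $\phi_{\ell^*\vee\tau}\le\phi_\tau$. So $\ell^*\vee\tau$ also solves (O) under $\phi$. Since $\tau$ is the largest solution, $\ell^*\le\tau$. Now (4) gives $\mathcal V(\tau)\le\mathcal V(\ell^*)$. Together with Step 1, this shows that $\phi^*$ dominates $\phi$. ∎
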